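\documentclass[a4paper]{jpconf}
\usepackage{amsmath,slashed}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\nJ}{n\!\cdot\!J}
\newcommand{\nk}{n\!\cdot\!k}
\begin{document}
\title{Charged Higgs boson production via $pp\to H^\pm bj$ at next-to-leading order in QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The process $pp\to H^\pm bj$, followed by $H^\pm\to W^\pm h/A$, has been proposed as a source of $qbW+2b/2\tau/2\gamma$ events in the Two-Higgs Doublet Model (2HDM) type I. Its rate is known at tree level, and beyond it only for an on-shell top quark. We derive the complete next-to-leading order (NLO) QCD correction to the $t$-channel process with an off-shell top quark. The result is analytic and fully differential, and it holds for $m_{H^\pm}$ below, at and above $m_t$. The one-loop amplitude reduces to three explicit finite form factors and satisfies the soft-$H^\pm$ Ward identity. We also show, independently of parton densities, that at leading order at most $26\%$, $8.3\%$ and $0.9\%$ of on-shell top decays yield a $b$ jet above 25 GeV for $m_{H^\pm}=160$, 165 and 170 GeV. The off-shell calculation is therefore needed inside the mass range where these signals were proposed.
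\end{abstract}

\section{Introduction}
The Higgs boson found at the Large Hadron Collider (LHC) need not be the only elementary scalar. A second doublet brings a charged state $H^\pm$, which has no counterpart in the Standard Model (SM). In the Two-Higgs Doublet Model (2HDM) type I \cite{Branco}, flavour data allow this state to be lighter than the top quark. Its bosonic decays can then dominate, and they are the subject of searches \cite{CMS}, reinterpretations \cite{FuGao} and projections \cite{AKMS}.

A charged Higgs boson can be produced in top-pair decays, together with a top quark, a $W$ boson or a neutral scalar, in pairs, or together with a bottom quark and a jet. The last mode, $qb\to q'H^\pm b$, was computed at leading order (LO) in Refs.~\cite{Moretti,ACLL}, and Ref.~\cite{ACLL} left its NLO correction for future work. Benbrik, Krab and Ouchemhou \cite{BKO} combined it with $H^\pm\to W^\pm h/A$ and found sizeable $qbW+2b/2\tau/2\gamma$ rates in a scan over $80\le m_{H^\pm}\le170$ GeV. Ref.~\cite{Single} extended the scan to 700 GeV, and collider analyses of the single-top channel are given in Refs.~\cite{Kling,RunIII}.

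For an on-shell top quark, higher orders follow from those of single-top production \cite{Harris,BCM} and of $t\to H^+b$ \cite{CD,Shen}. Off-shell NLO results exist for $pp\to H^\pm W^\mp b\bar b$ \cite{Degrande} and for SM single-top production \cite{Papa,NS}. The QCD corrections to the decay $H^\pm\to Wb\bar b$ have also appeared recently \cite{Decay}. That decay is a crossing of the bottom line studied here, with the $W$ on shell, whereas production involves a space-like $W$ of arbitrary virtuality and initial-state radiation. To our knowledge, no off-shell NLO calculation of $pp\to H^\pm bj$ has been published, either analytic or automated. Our goal is to provide it, and so to raise the three signal predictions of Ref.~\cite{BKO} to NLO for every $m_{H^\pm}$.

Section~\ref{model} recalls the model and Section~\ref{setup} fixes the parameter space and the approximations. The results and their derivation are in Section~\ref{results}, and Section~\ref{concl} concludes.

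\section{The Two-Higgs Doublet Model}\label{model}
The CP-conserving 2HDM with a softly broken $Z_2$ symmetry is specified by
\begin{equation}
m_h,\ m_H,\ m_A,\ m_{H^\pm},\ \sin(\beta-\alpha),\ \tan\beta,\ m_{12}^2 .
\end{equation}
In type I, a single doublet couples to all fermions. For $m_b=0$ and $V_{tb}=1$, the interactions needed for production are
\begin{equation}
\mathcal L=-\frac{g}{\sqrt2}W^+_\mu\left(\bar t\gamma^\mu P_Lb+\bar u\gamma^\mu P_Ld+\bar c\gamma^\mu P_Ls\right)-y\,H^+\bar tP_Lb+\mathrm{h.c.},
\qquad y=\frac{\sqrt2\,m}{v}\cot\beta ,
\end{equation}
where $v\simeq246$ GeV and $m$ is the top mass. Type X has the same quark couplings, so our production formulas apply there too.

\section{Parameter space and approximations}\label{setup}
Production depends on the Higgs sector only through $M\equiv m_{H^\pm}$ and $\tan\beta$, which we leave arbitrary. The results thus cover every point allowed by the theoretical and experimental constraints, whether $h$ or $H$ is the 125 GeV state.

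We use the five-flavour scheme with $m_b=0$. The bottom Yukawa terms, which include all neutral Higgs exchange diagrams, flip the $b$ helicity. They enter the rate at second order in $m_b$ and are dropped. This treatment is appropriate when a hard $b$ jet is required or when $|m_t-M|\gg m_b$.

The top quark is treated in the complex-mass scheme \cite{Denner}. We set $m^2=m_t^2-im_t\Gamma_t$ everywhere, including in $y$, with $\Gamma_t$ the total width at NLO. No expansion in $\Gamma_t$ or in $m_t-M$ is made.

As in Ref.~\cite{BKO}, the signal is $t$-channel $W$ exchange between a light line and a bottom line. At order $\alpha_s$, colour conservation removes the interference between corrections on different lines. It also removes the interference with the $s$-channel and $tW$ topologies, which are separate processes.

\section{Results and discussion}\label{results}
The narrow states $H^\pm$ and $\phi=h,A$ carry neither spin nor colour. Their decays therefore factorise also at NLO:
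\begin{equation}\label{signal}
\sigma(qbW+\mathcal F)=\sigma(pp\to H^\pm bj)\,\mathrm{BR}(H^\pm\to W\phi)\,\mathrm{BR}(\phi\to\mathcal F),\qquad \mathcal F=b\bar b,\ \tau\tau,\ \gamma\gamma .
\end{equation}
To obtain the first factor, consider $b(p_1)\,u(p_3)\to b(p_2)\,d(p_4)\,H^+(k)$ and define
\begin{gather}
q=p_3-p_4,\quad P=p_1+q,\quad s=P^2,\quad s_{ij}=2p_i\!\cdot\!p_j,\quad \tau=s_{12},\nonumber\\
n^\mu=\bar u_2\gamma^\mu P_Lu_1,\qquad J^\mu=\bar u_4\gamma^\mu P_Lu_3 .
\end{gather}
Up to a phase, the amplitude is $g^2y\,\mathcal T/[2(q^2-m_W^2)]$, where $\mathcal T$ is the bottom line contracted with $J$. The other channels follow by the crossings of Table~\ref{channels}. In all of them $q^2<0$ and $\tau>0$ at the Born level.

\begin{table}[h]
\caption{\label{channels}Partonic channels for $H^+$, with $p_5$ the momentum of the extra parton. The $(c,s)$ doublet is treated like $(u,d)$, and $H^-$ follows by CP conjugation.}
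\begin{center}
\begin{tabular}{ll}
\br
Incoming parton & Substitution\\
\mr
$\bar b$ instead of $b$ & $p_1\leftrightarrow-p_2$, so that $s\to(k-p_1)^2$\\
$\bar d$ instead of $u$ & $p_3\leftrightarrow-p_4$\\
gluon instead of $b$ & $p_1\leftrightarrow-p_5$ in Eq.~(\ref{realb})\\
gluon instead of $u$ & $p_3\leftrightarrow-p_5$ in Eq.~(\ref{reall})\\
\br
\end{tabular}
\end{center}
\end{table}

\subsection{Leading order and the on-shell approximation}
Chirality selects the mass term of the top propagator, so that
\begin{equation}\label{born}
\mathcal T_0=\frac{m\,\nJ}{s-m^2},\qquad
\overline{|\mathcal M_B|^2}=\frac{g^4|ym|^2}{4}\,\frac{s_{13}\,s_{24}}{(q^2-m_W^2)^2\,|s-m^2|^2}.
\end{equation}
This is linear in $p_2$, and the $H^+b$ phase space gives $\int d\Phi_2\,p_2^\mu=(1-M^2/s)^2P^\mu/16\pi$. The channels with an $s$-channel top therefore sum to
\begin{equation}\label{spectral}
\sigma_{\rm LO}=\frac{|ym|^2}{32\pi^2}\int_{M^2}^\infty ds\,\frac{(1-M^2/s)^2}{|s-m^2|^2}\,\sigma_t(\sqrt s).
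\end{equation}
Here $\sigma_t(\sqrt s)$ is the LO $t$-channel cross section for a stable top of mass $\sqrt s$.

The pole of Eq.~(\ref{spectral}) gives the on-shell rate $\sigma_t(m_t)\,\mathrm{BR}(t\to H^+b)$, which disappears at threshold. The continuum $s>m_t^2$ does not. For $M\le m_t$ and negligible $\Gamma_t$, its weight is at least $3.1\times10^{-3}\cot^2\!\beta\;m_t^2/s^2$, where $m_t^2/s^2$ integrates to one.

The $b$ jet of the signature suppresses the pole further. An on-shell top with transverse momentum $p_T$ gives
\[
p_T^b\le\tfrac12\left(1-M^2/m_t^2\right)\Big(p_T+\sqrt{p_T^2+m_t^2}\Big).
\]
Put $E=2p_c/(1-M^2/m_t^2)$ and assume $E>m_t$. The cut $p_T^b>p_c$ then requires $p_T>p_*=(E^2-m_t^2)/2E$.

At LO one has $-q^2\ge p_T^2$. At fixed partonic energy $\hat s$, the $q^2$ distribution is $(m_W^2-q^2)^{-2}$ times either a constant or $(\hat s+q^2)(\hat s+q^2-m_t^2)$. Neither factor increases with $-q^2$. For any parton densities at a fixed scale, the accepted fraction thus obeys
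\begin{equation}\label{acc}
\mathcal A\le\frac{m_W^2}{m_W^2+p_*^2}.
\end{equation}
Table~\ref{tabacc} combines this with
$\mathrm{BR}(t\to H^+b)\le\cot^2\!\beta\,(1-M^2/m_t^2)^2/[(1-w)^2(1+2w)]$, where $w=m_W^2/m_t^2$. By 165 GeV the tagged on-shell rate has fallen below the scale of the continuum. Corrections computed for an on-shell top are then no longer sufficient.

\begin{table}[h]
\caption{\label{tabacc}LO upper bounds on the on-shell contribution with $p_T^b>25$ GeV, for $m_t=172.5$ GeV and $m_W=80.4$ GeV.}
\begin{center}
\begin{tabular}{cccc}
\br
$M$ (GeV) & $p_*$ (GeV) & $\mathcal A$ & $\sigma/[\sigma_t(m_t)\cot^2\!\beta]$\\
\mr
160 & 137 & 0.26 & $5.7\times10^{-3}$\\
165 & 269 & 0.083 & $6.8\times10^{-4}$\\
170 & 860 & 0.0087 & $8.2\times10^{-6}$\\
\br
\end{tabular}
\end{center}
\end{table}

\subsection{The cross section at next-to-leading order}
We first state the result. Let
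\begin{gather}
S=m^2-s,\quad S_q=m^2-q^2,\quad S_M=m^2-M^2,\quad \ell=\ln(\tau/m^2),\nonumber\\
r_q=s-q^2,\quad r_M=s-M^2,\quad r=r_q+r_M-\tau,\quad G=r_qr_M-\tau s,\quad \nu=q^2-M^2-\tau,\\
L_x=\ln(1-x/m^2),\qquad B_x=(m^2/x-1)L_x ,\nonumber
\end{gather}
where the subscripts $s,q,M$ on $L$ and $B$ mean $x=s,q^2,M^2$. Only two further functions occur:
\begin{align}
C={}&-\int_0^\infty\frac{dx}{\tau x^2+(\tau+q^2-M^2)x-M^2}\,\ln\frac{(1+x)(\tau x+S_M)}{S_qx+m^2},\label{C}\\
\Lambda={}&\Li\!\Big(\frac{q^2}{m^2}\Big)+\Li\!\Big(\frac{M^2}{m^2}\Big)-2\Li\!\Big(\frac{s}{m^2}\Big)-2\Li\!\Big(1-\frac{S_q}{S}\Big)-2\Li\!\Big(1-\frac{S_M}{S}\Big)\nonumber\\
&-\Li\!\Big(1-\frac{S_qS_M}{\tau m^2}\Big)-\frac12(\ell-2L_s)^2-\frac{\pi^2}{6}.\label{Lam}
\end{align}
The first is the standard finite scalar triangle. All branches are principal. From these we build
\begin{gather}
c_q=\frac{B_s-B_q}{r_q},\qquad c_M=\frac{B_s-B_M}{r_M},\qquad
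c_0=\frac{\nu(B_q-B_M+\tau C)+2\tau(S_qC-\ell-B_M)}{\nu^2+4\tau q^2},\label{cs}\\
K=\frac{\Lambda+rC}{2G},\qquad
\kappa_3=\frac{2B_s-B_q-B_M-rc_0+\tau(C+2SK)}{2G},\label{Kk}\\
\kappa_1=\frac{c_q-c_0-r_M\kappa_3}{\tau},\qquad \kappa_2=\frac{c_M-c_0-r_q\kappa_3}{\tau}.\label{k12}
\end{gather}

With $a=\alpha_sC_F/4\pi$ and $d=4-2\epsilon$, the renormalised one-loop amplitude of the bottom line is
\begin{equation}\label{oneloop}
\mathcal T_1=a\,\mathcal T_0\,[f(\tau)+V],\qquad
V=X+\frac{\nk}{\nJ}\,(Y_1\,p_1\!\cdot\!J+Y_2\,p_2\!\cdot\!J).
\end{equation}
Here $f(Q^2)=(\mu^2/Q^2)^\epsilon(-2/\epsilon^2-3/\epsilon-8)$ is the massless quark form factor. We omit its prefactor $(4\pi)^\epsilon r_\Gamma$, where $r_\Gamma=\Gamma^2(1-\epsilon)\Gamma(1+\epsilon)/\Gamma(1-2\epsilon)$. The three finite form factors are
\begin{align}
X={}&2-3\ell-2\Big(1+\frac{m^2}{s}\Big)L_s+4B_s-3B_q-(3s-m^2)c_q-2sc_M\nonumber\\
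&-2\Lambda+4SC+2S^2K,\label{X}\\
Y_1={}&-\frac{2}{r_q}\Big[\frac{m^2}{s}(1+B_s)-1+S_qc_q\Big]-4S(K-\kappa_1-\kappa_3),\label{Y1}\\
Y_2={}&-4S(K-\kappa_2).\label{Y2}
\end{align}
The light line contributes $a\mathcal T_0f(-q^2)$.

For any infrared-safe observable $O$, summed over the channels of Table~\ref{channels},
\begin{align}
\sigma_{\rm NLO}[O]={}&\int d\hat\sigma_B\,O\,\Big[f_bf_q\,(1+2a\,\mathrm{Re}\,V)+\frac{\alpha_s}{2\pi}\big(\tilde f_bf_q+f_b\tilde f_q\big)\Big]\nonumber\\
&+\sum_{\rm lines}\int f_if_j\,\big(d\hat\sigma_R\,O-d\hat\sigma_{\mathcal D}\,\tilde O\big).\label{master}
\end{align}
The $f_i$ are $\overline{\rm MS}$ parton densities, and the integrals include their momentum fractions. The real and subtraction terms $d\hat\sigma_R$ and $d\hat\sigma_{\mathcal D}$ are given in Section~\ref{real}. The modified densities are $\tilde f_i=w_q\otimes f_i+w_g\otimes f_g$, with
\begin{align}
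w_q={}&C_F\Big\{\Big[\frac{1+x^2}{1-x}\Big]_+\ln\frac{Q^2}{\mu_F^2}+(1+x^2)\Big[\frac{\ln(1-x)}{1-x}\Big]_+-\frac{1+x^2}{1-x}\ln x\nonumber\\
&\qquad-\frac32\Big[\frac1{1-x}\Big]_++1-x-\Big(\frac92+\frac{\pi^2}{3}\Big)\delta(1-x)\Big\},\label{wq}\\
w_g={}&T_F\Big\{[x^2+(1-x)^2]\ln\frac{Q^2(1-x)}{\mu_F^2\,x}+2x(1-x)\Big\}.\label{wg}
\end{align}
The scale is $Q^2=\tau$ on the bottom line and $Q^2=-q^2$ on the light line. Both integrals in Eq.~(\ref{master}) are finite in four dimensions. Inserted in Eq.~(\ref{signal}), they give the three signal rates at NLO.

\subsection{Derivation of the one-loop amplitude}
We work in Feynman gauge with an anticommuting $\gamma_5$ and the measure $\int_l=\mu^{2\epsilon}\int d^dl/(i\pi^{d/2}r_\Gamma)$. Self-energies of massless quarks vanish. Four diagrams remain: the top self-energy, the $Wtb$ and $Htb$ vertices, and a box in which the gluon joins the two $b$ quarks. Their denominators are
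\[
N_0=l^2,\quad N_1=(l+p_1)^2,\quad N_2=(l+p_2)^2,\quad N_3=(l+P)^2-m^2 .
\]
Let $D$ be the scalar box and $C^{(j)}$ the triangle with $N_j$ removed. The massive bubble is $\mathsf b(x)=\Delta+2+B_x$, with $\Delta=1/\epsilon+\ln(\mu^2/m^2)$. On the simplex $\sum x_j=1$, the Feynman polynomial is
\begin{equation}
F=\tau x_1x_2+x_3(Sx_0+S_qx_1+S_Mx_2+m^2x_3).
\end{equation}
We define the finite integrals
\begin{equation}\label{defs}
I=\int\frac1F,\quad K=\int\frac{x_3}{F^2},\quad \kappa_i=\int\frac{x_3x_i}{F^2},\quad
c_0,\,c_M,\,c_q=\int_{x_0=0,\;x_1=0,\;x_2=0}\frac{x_3}{F},
\end{equation}
and show below that they take the values (\ref{cs})--(\ref{k12}). Each diagram is quoted in units of $am/(s-m^2)$. We use $q\cdot J=0$ and $n\cdot P=\nk$ throughout.

\paragraph{Self-energy and counterterms.}
The self-energy is $a(\slashed P\Sigma_V+m\Sigma_S)$, with
\[
\Sigma_V=1-\mathsf b(s)-m^2(1+B_s)/s,\qquad \Sigma_S=4\mathsf b(s)-2 .
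\]
The on-shell counterterm is $\delta m/m=\delta y/y=a\delta$, with $\delta=-3\Delta-4$. Expanding the scalar part of the top propagator gives
\begin{equation}\label{dSE}
\Big[\delta+\frac{(\delta+\Sigma_S)(s+m^2)+2s\Sigma_V}{s-m^2}\Big]\nJ
=\Big[-4\Delta-4-2\Big(1+\frac{m^2}{s}\Big)L_s\Big]\nJ .
\end{equation}

\paragraph{The $Wtb$ vertex.}
The mass insertion lies either outside or inside the loop, so the numerator is
\[
\bar u_2\big[\gamma^\alpha(\slashed P+\slashed l)+\slashed P\gamma^\alpha\big]\slashed J(\slashed p_1+\slashed l)\gamma_\alpha P_Lu_1 .
\]
In both vertices, the Dirac equation ensures that the $O(\epsilon)$ terms of the Dirac algebra multiply only infrared-finite integrals. Let $\langle\,\cdot\,\rangle$ denote an insertion in the Feynman integral for $C^{(2)}=\langle1\rangle$, and let $C_{00}$ be the coefficient of $g^{\mu\nu}$ in the rank-two triangle. The diagram equals
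\[
\big\{4C_{00}-2+2\big\langle(1-x_3)[(1-x_1)r_q-x_3s]\big\rangle\big\}\,\nJ+4\langle x_0x_3\rangle\,(\nk)(p_1\!\cdot\!J).
\]
Passarino--Veltman reduction \cite{PV} gives
\begin{gather*}
\langle x_3\rangle=-c_q=-(B_s-B_q)/r_q,\qquad r_q\langle x_1\rangle=\mathsf b(q^2)-SC^{(2)}+2sc_q,\\
4C_{00}=\mathsf b(q^2)+1-Sc_q,\qquad r_q\langle x_1x_3\rangle+s\langle x_3^2\rangle=\mathsf b(q^2)-4C_{00}+\tfrac12 .
\end{gather*}
The coefficient of $\nJ$ is therefore
\begin{equation}\label{dW}
2S_qC^{(2)}-\Delta-4+2B_s-3B_q-(3s-m^2)c_q .
\end{equation}
The substitution $x_3=1-\xi$, $x_1=\xi u$ makes the remaining integral elementary:
\[
\langle x_0x_3\rangle=-\int_0^1\!du\int_0^1\!d\xi\,\frac{(1-u)\,\xi^2}{m^2-\xi(s-ur_q)}
=-\frac{1}{2r_q}\Big[\frac{m^2}{s}(1+B_s)-1+S_qc_q\Big].
\]
This gives the first term of $Y_1$.

\paragraph{The $Htb$ vertex.}
The numerator is
\[
\bar u_2\gamma^\alpha(\slashed p_2+\slashed l)\big[(\slashed P+\slashed l)\gamma_\alpha+\gamma_\alpha\slashed P\big]\slashed JP_Lu_1 .
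\]
Since $2(p_2+l)\cdot(P+l)=N_2+N_3+S_M$, the first term gives $[2\mathsf b(s)+2S_MC^{(1)}-2]\,\nJ$. The second gives $-2sc_M\,\nJ$, where $c_M$ follows from $c_q$ by $q^2\to M^2$. The sum is
\begin{equation}\label{dH}
\big[2S_MC^{(1)}+2\Delta+2+2B_s-2sc_M\big]\,\nJ .
\end{equation}

\paragraph{The box.}
Only the mass term of the top propagator survives. Write $l=[(N_2-N_0)p_1+(N_1-N_0)p_2]/\tau+l_\perp$. The Dirac equation then gives
\begin{align*}
\bar u_2\gamma^\alpha(\slashed p_2+\slashed l)\slashed J(\slashed p_1+\slashed l)\gamma_\alpha P_Lu_1
={}&2(\tau+N_1+N_2-N_0)\,\nJ\\
&-4(n\!\cdot\!l)\,(l+p_1+p_2)\!\cdot\!J+2\epsilon\,\bar u_2\slashed l\slashed J\slashed lP_Lu_1 .
\end{align*}
Shift $l\to l-x_1p_1-x_2p_2-x_3P$. The last two terms are then seen to give finite integrals, so the $O(\epsilon)$ term drops out. The diagram equals
\begin{align}
&-2S\big[\tau D+C^{(1)}+C^{(2)}-C^{(0)}+I\big]\nJ\nonumber\\
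&-4S\,(\nk)\big[(K-\kappa_1-\kappa_3)\,p_1\!\cdot\!J+(K-\kappa_2)\,p_2\!\cdot\!J\big].\label{dB}
\end{align}
The second line completes $Y_1$ and $Y_2$.

\paragraph{The integrals.}
In $C^{(0)}=-\int_{x_0=0}1/F$, use projective invariance to set $x_3=1$ and integrate over $x_2$. The result is $C^{(0)}=C$ of Eq.~(\ref{C}). The vector integral of this triangle is
\[
\int_l\frac{(l+p_1)^\mu}{N_1N_2N_3}=c_0\,q^\mu+c'(p_2-p_1)^\mu .
\]
Contracting it with $2(p_2-p_1)$ and $2q$ gives
\[
\nu c_0-2\tau c'=B_q-B_M+\tau C,\qquad 2q^2c_0+\nu c'=S_qC-\ell-B_M ,
\]
which yields $c_0$ in Eq.~(\ref{cs}).

For the box integrals we integrate by parts in the Feynman parameters, following Ref.~\cite{BDK}. With $U=\sum x_j$, apply $\partial_j$ to $U^{-1+2\epsilon}F^{-1-\epsilon}$ and to $x_3U^{-2}F^{-1}$. Up to $O(\epsilon)$, and with the first integral normalised like $D$, this gives
\begin{equation}\label{ibp}
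\int\frac{\partial_jF}{F^{2+\epsilon}}=-C^{(j)}-I,\qquad
\int\frac{x_3\,\partial_jF}{F^2}=\delta_{j3}I-2\int\frac{x_3}{F}+\int_{x_j=0}\frac{x_3}{F}.
\end{equation}
For $j=0$, the first relation reads $I=-C-SK$. Using $j=1,2,3$ and $\sum x_j=1$ to solve for $D$, we find
\begin{equation}\label{boxrel}
\tau SD+\tau C^{(3)}-r_qC^{(2)}-r_MC^{(1)}=2GK-rC .
\end{equation}

The divergent scalar integrals are triangles 1 and 3 and box 8 of Ref.~\cite{EZ}. Apart from a common factor $(\mu^2/m^2)^\epsilon$, and with $\varphi(x)=\Li(x/m^2)+L_x^2$, they are
\begin{align*}
\tau C^{(3)}={}&-\frac1{\epsilon^2}+\frac\ell\epsilon-\frac{\ell^2}2,\qquad
r_qC^{(2)}=\frac{L_q-L_s}{\epsilon}+\varphi(s)-\varphi(q^2),\\
\tau SD={}&\frac1{\epsilon^2}-\frac{\ell+2L_s-L_q-L_M}{\epsilon}+2\ell L_s-L_q^2-L_M^2-\frac{\pi^2}6\\
&-2\Li\!\Big(1-\frac{S_q}{S}\Big)-2\Li\!\Big(1-\frac{S_M}{S}\Big)-\Li\!\Big(1-\frac{S_qS_M}{\tau m^2}\Big),
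\end{align*}
and $r_MC^{(1)}$ follows by $q^2\to M^2$. The left side of Eq.~(\ref{boxrel}) is therefore $\Lambda$, which proves the formula for $K$.

In the second relation of Eq.~(\ref{ibp}), subtract the case $j=0$ from the other three. The cases $j=1,2$ give Eq.~(\ref{k12}), and $j=3$ gives
\[
r_q\kappa_1+r_M\kappa_2+2s\kappa_3=I-SK-c_0 .
\]
Solving these three equations gives $\kappa_3$ in Eq.~(\ref{Kk}).

By Eq.~(\ref{boxrel}), the coefficient of $\nJ$ in Eq.~(\ref{dB}) is
\[
2\tau C^{(3)}-2S_qC^{(2)}-2S_MC^{(1)}-2\Lambda+4SC+2S^2K .
\]
The divergent massive triangles cancel against those in Eqs.~(\ref{dW}) and (\ref{dH}). Adding Eq.~(\ref{dSE}) and using $2\tau C^{(3)}-3\Delta-6=f(\tau)+2-3\ell$ gives Eq.~(\ref{X}).

\paragraph{Continuation to complex mass.}
The formulas were derived for large real $m^2$. Since $\mathrm{Im}\,F=x_3\,\mathrm{Im}\,m^2$, the integrals are analytic for $\mathrm{Im}\,m^2<0$. There $m^2$, $S$, $S_q$ and $S_M$ all lie in the lower half-plane, so no ratio of two of them is negative real. The same holds for the ratio in Eq.~(\ref{C}).

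For $q^2<0<M^2$ we also have $-\pi<\arg S_M<\arg m^2<\arg S_q<0$. Hence $\arg(S_qS_M/m^2)$ lies in $(-\pi,0)$. No cut is crossed, and principal branches are correct for all real $s$. The zeros of the denominators in Eqs.~(\ref{cs})--(\ref{Y1}) are removable, because the Feynman integrals are regular there.

\subsection{Real emission and cancellation of singularities}\label{real}
Let the gluon have momentum $p_5$ and polarisation $e$, and omit the factor $g_sT^a$. Put $P'=p_2+k=P-p_5$. Emission from the top contributes the numerator $m(\slashed P'\slashed e+\slashed e\slashed P)=m(2e\cdot P'+\slashed e\slashed p_5)$. The three bottom-line diagrams then sum to
\begin{equation}\label{realb}
\mathcal T_R=m\,\bar u_2\bigg[\frac{(2e\!\cdot\!p_2+\slashed e\slashed p_5)\slashed J}{s_{25}(P^2-m^2)}
+\frac{(2e\!\cdot\!P'+\slashed e\slashed p_5)\slashed J}{(P^2-m^2)(P'^2-m^2)}
-\frac{\slashed J(2e\!\cdot\!p_1+\slashed e\slashed p_5)}{s_{15}(P'^2-m^2)}\bigg]P_Lu_1 .
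\end{equation}
Emission from the light line is given by $\mathcal T_0$ with $q=p_3-p_4-p_5$ and
\begin{equation}\label{reall}
J^\mu\to\bar u_4\bigg[\frac{(2e\!\cdot\!p_4+\slashed e\slashed p_5)\gamma^\mu}{s_{45}}-\frac{\gamma^\mu(2e\!\cdot\!p_3+\slashed e\slashed p_5)}{s_{35}}\bigg]P_Lu_3 .
\end{equation}
The squares of these amplitudes define $d\hat\sigma_R$. The averaged colour factor is $C_F$ for an outgoing gluon and $T_F$ for an incoming one.

The complex mass keeps the top propagators finite. Each line thus has only the singularities of massless deep-inelastic scattering. We can use the Catani--Seymour dipoles \cite{CS} in the form adopted for weak-boson fusion in Ref.~\cite{FOZ}. For a line with incoming $p_a$ and outgoing $p_i$ and $p_5$, set
\[
x=1-\frac{s_{i5}}{s_{ai}+s_{a5}},\quad z=\frac{s_{ai}}{s_{ai}+s_{a5}},\quad
\tilde p_a=xp_a,\quad \tilde p_i=p_i+p_5-(1-x)p_a ,
\]
and $Q^2=2\tilde p_a\cdot\tilde p_i$. The other momenta are unchanged. The matrix elements in $d\hat\sigma_{\mathcal D}$ are
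\begin{align}
\mathcal D_q&=\frac{8\pi\alpha_sC_F}{Q^2}\,\frac{x^2+z^2}{(1-x)(1-z)}\,\overline{|\mathcal M_B|^2},\\
\mathcal D_g&=\frac{8\pi\alpha_sT_F}{Q^2}\,[x^2+(1-x)^2]\bigg[\frac{\overline{|\mathcal M_B^{q}|^2}}{1-z}+\frac{\overline{|\mathcal M_B^{\bar q}|^2}}{z}\bigg].
\end{align}
The Born terms and $\tilde O$ are evaluated at the mapped momenta. In $\mathcal D_g$, parton 5 is the antiquark and the superscripts denote the incoming Born parton.

In $d$ dimensions, the quark kernel acquires the term $-\epsilon[\frac{1-x}{1-z}+\frac{1-z}{1-x}]$, and the gluon kernel becomes $1-2x(1-x)/(1-\epsilon)$. The phase-space weight is $[z(1-z)(1-x)/x]^{-\epsilon}$ \cite{CS}. In units of $\frac{\alpha_s}{2\pi}(4\pi\mu^2/Q^2)^\epsilon\,\Gamma(1-\epsilon)/\Gamma(1-2\epsilon)$, the $z$ integrals are
\begin{gather*}
C_F\Big(\frac{x}{1-x}\Big)^{\epsilon}\Big\{1-x-\frac1{1-x}\Big[\frac{1+x^2}{\epsilon}+\frac{3+\epsilon}{2(1-2\epsilon)}\Big]\Big\},\\
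-\frac{T_F}{\epsilon}\Big(\frac{x}{1-x}\Big)^{\epsilon}\Big[1-\frac{2x(1-x)}{1-\epsilon}\Big].
\end{gather*}
The first contains $C_F(2/\epsilon^2+3/2\epsilon+7/2)\,\delta(1-x)$. In the same units, the virtual term $2af$ is $C_F(-2/\epsilon^2-3/\epsilon-8-\pi^2/3)\,\delta(1-x)$. The double poles cancel. The single poles are $-1/\epsilon$ times the splitting functions and are absorbed in the $\overline{\rm MS}$ densities. The finite remainders are Eqs.~(\ref{wq}) and (\ref{wg}), which establishes Eq.~(\ref{master}).

\subsection{Checks}
The cancellation of all mass-dependent poles in Eq.~(\ref{oneloop}) is a first check. Equation~(\ref{realb}) also vanishes for $e\to p_5$, because $2p_5\cdot P'=P^2-P'^2$.

A Ward identity tests the finite part. The operator $m\,\bar bP_Rt$ is proportional to the divergence of $\bar b\gamma^\mu P_Lt$. At $k=0$ the amplitude must therefore reduce to the matrix element of the current commutator, which is the massless $b$ form factor. Thus $X$ must vanish for all $\tau$ when $s=M^2=0$ and $q^2=-\tau$. Set $m=1$ and $L=\ln(1+\tau)$. Then $\Lambda=0$, and direct integration over Feynman parameters gives
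\[
C=\ln\tau-\frac{1+\tau}{\tau}L,\qquad K=\frac{\tau^2-1}{2\tau^2}L+\frac1{2\tau}-\frac12\ln\tau .
\]
The second line of Eq.~(\ref{X}) becomes $3\ln\tau+1/\tau-(1+\tau)(1+3\tau)L/\tau^2$. The first line is exactly its negative, as required. This test involves all four diagrams and both counterterms.

Finally, on the top pole $S\to0$ the triangle $C$ drops out, $Y_2\to0$ and $Y_1\to2L_q/q^2$. The terms in $B_q$, $c_q$ and $c_M$ of Eq.~(\ref{X}) reduce to $(3-m^2/q^2)L_q+2m^2L_M/M^2$. These expressions agree with the corresponding terms of the on-shell heavy-to-light vector and scalar form factors \cite{BKY}. The remaining logarithm $4(L_q+L_M-\ell-1)L_s$ is the soft-gluon term that links production and decay.

\section{Conclusion}\label{concl}
We have derived the NLO QCD correction to $t$-channel $pp\to H^\pm bj$ in the 2HDM type I with full off-shell top effects. Equations~(\ref{oneloop})--(\ref{master}) give the $qbW+b\bar b$, $\tau\tau$ and $\gamma\gamma$ rates for any charged Higgs mass and any infrared-safe cuts. This extends NLO accuracy to the threshold region, where a tagged $b$ jet removes most of the on-shell rate, and to masses above $m_t$, where only tree-level predictions were available.

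The result is analytic. We have not integrated it numerically over parton densities, so we quote no hadronic $K$-factors and make no claim about discovery significance. That integration, bottom-mass effects for soft $b$ quarks, and matching to a parton shower are left for future work.

\end{document}
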